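\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\sn}{\,{\rm sn}}
\newcommand{\cn}{\,{\rm cn}}
\newcommand{\dn}{\,{\rm dn}}

\begin{document}
\title{Collective modes of a trapped Bose-Einstein condensate oscillating
with finite amplitude in 1D and 2D optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrodynamic theory of the collective modes of a trapped condensate in
an optical lattice is extended from the ground state to Josephson
oscillations of finite amplitude. The problem reduces exactly to finite
systems of Lam\'e equations. The scissors mode is solved in closed form.
In deep lattices it becomes unstable above a trap displacement which
depends neither on the laser intensity nor on the interaction, and which
in flat traps is far below the accepted critical value. For elongated
traps we classify all the instability windows of each axial mode. In every
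axisymmetric trap the unstable amplitudes are proved to be dense.
\end{abstract}

\maketitle

The oscillation of a harmonically trapped condensate across an optical
lattice is a basic probe of superfluid transport \cite{florence}.
Kr\"amer, Pitaevskii and Stringari \cite{kps} showed that the lattice
enters the hydrodynamic equations through an effective mass $m^*$ and a
renormalized coupling constant, so that the collective frequencies follow
from those of the trap alone \cite{ss96} by the rule
$\omega_z\to\omega_z\sqrt{m/m^*}$. This rule was confirmed in \cite{fort}.
Later work has included the density dependence of the parameters
\cite{menotti,later} and has measured the associated superfluid fraction
\cite{fraction}. These results concern small oscillations about a
stationary state. At finite amplitude the center of mass moves like a
pendulum \cite{florence,kps}, and its stability is usually judged from that
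of a steady flow, which breaks down when the phase difference between
neighbouring wells exceeds $\pi/2$ \cite{wu,smerzi}. This criterion accounts
for the sudden arrest of the cloud \cite{arrest}, and was expected to fix
the onset of instability in higher dimensions as well \cite{smerzi}.
Deviations from it appeared in a variational and numerical study in 1D
\cite{brand}, but to our knowledge the spectrum of the oscillating cloud
has not been determined.

In this work we solve that problem within the equations of \cite{kps},
without expanding in the amplitude of the center-of-mass motion. We obtain
the finite amplitude form of the frequency rule and find that the $\pi/2$
criterion is not the threshold of instability. The scissors mode provides
an explicit threshold, which can be arbitrarily smaller. In elongated traps
the quadrupole mode is unstable already at $86^\circ$. Finally, for any
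aspect ratio of an axisymmetric trap, no interval of amplitudes below
$\pi/2$ is stable against all the modes. The mechanism is parametric
resonance. It is known in lattices modulated from outside \cite{driven}
and, closer to our problem, in a pair of elongated condensates, whose
uniform Josephson oscillation was shown to be unstable by Bouchoule
\cite{bouchoule}.

Let us consider a gas at $T=0$ in the potential
$V_{\rm ho}=m(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)/2$ and in a lattice
of period $d$ along $z$. The smoothed density $n$ and phase $S$ obey
\cite{kps}
\begin{align}
&\dot n+\frac{\hbar}{m}\nabla_\perp\!\cdot(n\nabla_\perp S)
+\partial_z[n\,\varepsilon'(\hbar\partial_zS)]=0,\label{hd1}\\
&\hbar\dot S+\tilde gn+V_{\rm ho}+\frac{\hbar^2}{2m}(\nabla_\perp S)^2
+\varepsilon(\hbar\partial_zS)=0,\label{hd2}
\end{align}
where $\tilde g>0$ and $\varepsilon(p)$ is the lowest Bloch band. Unless
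otherwise stated we use the tight binding form
$\varepsilon=-\delta\cos(pd/\hbar)$, for which $1/m^*=\delta d^2/\hbar^2$.
The equilibrium density is $n_0=(\mu-V_{\rm ho})/\tilde g$. Substitution
shows that the rigid motion $n=n_0(x,y,z-Z)$, $\hbar\partial_zS=P(t)$ is an
exact solution if
\begin{equation}
\dot Z=\varepsilon'(P),\qquad \dot P=-m\omega_z^2Z .\label{cm}
\end{equation}
The phase difference $\theta=Pd/\hbar$ then obeys
$\ddot\theta+\omega_D^2\sin\theta=0$, with $\omega_D=\omega_z\sqrt{m/m^*}$.
We measure time in units of $1/\omega_D$. If the cloud is released at $t=0$
from a displacement $\Delta z$, the pendulum has amplitude $\theta_0$ and
\begin{equation}
\cos\theta=1-2k^2\sn^2t,\quad
k=\sin\frac{\theta_0}{2}=\frac{m\omega_z^2d\,\Delta z}{2\hbar\omega_D}.
\label{k}
\end{equation}
The Jacobi functions have modulus $k$ and quarter period $K$. We write
$\kappa=k^2$ and $k'=\sqrt{1-\kappa}$, and consider $\theta_0\le\pi/2$, that
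is $\kappa\le1/2$.

We now linearize around this motion in the frame of the cloud. For a phase
perturbation $\phi$, Eq.~(\ref{hd2}) gives
$\hbar\dot\phi=-\tilde g\,\delta n$, which eliminates $\delta n$ from
Eq.~(\ref{hd1}). Dividing each coordinate by its Thomas-Fermi radius maps
the cloud onto the ball $r<1$, and we obtain
\begin{equation}
\ddot\phi+\left[w_x^2A_x+w_y^2A_y+\cos\theta(t)\,A_z\right]\phi=0,
\label{lin}
\end{equation}
where $w_i=\omega_i/\omega_D$ and
$A_i=-\frac12\partial_i(1-r^2)\partial_i$. Thus the rule of \cite{kps} becomes
$\omega_z^2\to(m/m^*)\,\omega_z^2\cos\theta(t)$. The $A_i$ are symmetric and
non-negative on the ball and do not raise the degree of a polynomial. They
therefore preserve each space ${\cal P}_j$ of polynomials of degree $j$
orthogonal to those of lower degree. These spaces form a complete set. An
element of ${\cal P}_j$ is fixed by its terms of degree $j$, on which $A_i$
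acts as
\begin{equation}
A_i\to\tfrac12r^2\partial_i^2+x_i\partial_i .\label{top}
\end{equation}
Equation (\ref{lin}) hence splits exactly into finite systems with
coefficients of period $2K$. We call an amplitude unstable if one of them
has a Floquet multiplier of modulus $e^{2K\gamma/\omega_D}>1$.

The rate $\gamma$ admits a general bound. Let ${\cal E}$ be the sum of
$\|\dot\phi\|^2$ and of the expectation value of the bracket in
Eq.~(\ref{lin}). Then
$\dot{\cal E}=\langle\phi,A_z\phi\rangle\,d\cos\theta/dt$. It follows that
${\cal E}$ cannot increase while $\cos\theta$ decreases, and
${\cal E}/\cos\theta$ cannot increase while $\cos\theta$ increases. In a
time $2K$ the energy gains at most a factor $1/\cos\theta_0$, so that for
all modes
\begin{equation}
\gamma\le\frac{\omega_D}{4K}\ln\frac1{\cos\theta_0}.\label{bound}
\end{equation}
This bound is lost at $\theta_0=\pi/2$, where the known instability sets in.

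The simplest nontrivial solution is the scissors mode \cite{scissors},
$\phi=a(t)\,xz$. From Eq.~(\ref{top}) one finds, for arbitrary trap
frequencies,
\begin{equation}
\ddot a+\left(1+w_x^2-2k^2\sn^2t\right)a=0.\label{sc}
\end{equation}
This is the Lam\'e equation of index one, which also governs perturbations
of a uniform sine-Gordon oscillation \cite{sg}. Its solution is classical
\cite{ww}. If $h$ denotes the constant term, the band edges are $h=k^2$, $1$
and $1+k^2$, with solutions $\dn$, $\cn$ and $\sn$, and the only finite gap is
$1<h<1+k^2$. In the gap, with $h=1+k^2\cn^2t_0$, the Floquet exponent is the
Jacobi zeta function of $t_0$. Hence the scissors mode grows exponentially
if and only if $k>w_x$, or
\begin{equation}
\Delta z>\frac{2\hbar\,\omega_x}{m\omega_z^2\,d}.\label{thr}
\end{equation}
Its growth rate is
\begin{equation}
\gamma=\omega_D\left[E(\chi,k)-\frac EK\,F(\chi,k)\right],\quad
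\cos\chi=\frac{w_x}{k},\label{rate}
\end{equation}
in terms of the usual elliptic integrals. For $k<w_x$ one checks that
$\Pi=w_x^2-k^2\cn^2t$ gives the solutions
$a=\sqrt\Pi\exp(\pm i\Gamma\int dt/\Pi)$, with
$\Gamma^2=w_x^2(w_x^2-k^2)(w_x^2+k'^2)$. The mode then has the mean frequency
\begin{equation}
\omega_{\rm sc}=\omega_D\,\frac{\Gamma}{K}\int_0^K\frac{dt}{w_x^2-k^2\cn^2t}.
\label{freq}
\end{equation}
This goes from the value $(\omega_x^2+\omega_D^2)^{1/2}$ of \cite{kps} at
$k=0$ to the pendulum frequency $\pi\omega_D/2K$ at the threshold.

The threshold (\ref{thr}) contains neither $\delta$, nor $\tilde g$, nor the
number of atoms. It corresponds to $\theta_0=2\arcsin(\omega_x/\omega_D)$,
which is below $\pi/2$ whenever $\omega_x<\omega_D/\sqrt2$ and tends to zero
for flat traps. At small amplitude
$\gamma\simeq\omega_Dk^2\sin(2\chi)/4$. Its maximum $\omega_D\theta_0^2/16$
is $\pi/4$ times the bound (\ref{bound}), so no mode can grow much faster.
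The equation of state is also irrelevant. If $\tilde gn$ is replaced by an
increasing function $\mu(n)$, only the coefficient of the second
derivatives of $\phi$ changes in Eq.~(\ref{lin}), and
$\partial_i^2(xz)=0$.

The instability is not peculiar to tight binding. For a general band, and
in ordinary time units, Eq.~(\ref{sc}) reads ${\cal H}a=\omega_x^2a$ with
${\cal H}=-\partial_t^2-m\omega_z^2\varepsilon''(P(t))$. We recall that for
a Hill equation with even coefficients the edges of the instability zones
are the eigenvalues on half a period of the coefficients, with $a=0$ (D) or
$\dot a=0$ (N) at each end. Odd zones are bounded by the ND and DN
eigenvalues, even zones by the NN and DD ones \cite{mw}. Here the interval
runs from $P=0$ to $Z=0$. Equation (\ref{cm}) gives
\begin{equation}
{\cal H}Z=0,\quad {\cal H}P=UP,\quad
U=m\omega_z^2\left[\frac{\varepsilon'(P)}{P}-\varepsilon''(P)\right].
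\end{equation}
Both $Z$ and $P$ are nodeless, the first of type ND and the second of type
DN. The lowest ND eigenvalue is thus zero. The lowest DN eigenvalue, with
positive eigenfunction $\psi$, is $\Lambda=\int UP\psi\,dt/\int P\psi\,dt$.
Now the quasi-momentum of a 1D periodic potential, as an analytic function
of the energy, maps the upper half plane into the first quadrant \cite{mo}.
So $p^2$ is a Herglotz function, real below the top of the first band. By
its spectral representation it is strictly convex there, unless the
potential is constant. Therefore $\varepsilon'(p)/p$ decreases, $U>0$ and
$\Lambda>0$. For any laser intensity and any amplitude $P_0$ inside the
Brillouin zone, the scissors mode is unstable when $0<\omega_x^2<\Lambda$.
For small $P_0$ one has $\psi\propto P$ and
$\Lambda\simeq m\omega_z^2|\varepsilon''''(0)|P_0^2/4$.

We next consider elongated traps, $w_x=w_y=w\gg1$. In each ${\cal P}_j$ the
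operator $A_\perp=A_x+A_y$ annihilates exactly one polynomial, which depends
only on $z$. The projection of $A_z$ on functions of $z$ is
$-[4(1-z^2)]^{-1}\partial_z(1-z^2)^2\partial_z$. The amplitude of this
polynomial therefore obeys
\begin{equation}
\ddot a+\lambda\cos\theta(t)\,a=0,\qquad \lambda=j(j+3)/4 .\label{hill}
\end{equation}
To justify the projection, let $f$ denote the other components and
$\Omega^2$ the restriction of $w^2A_\perp$ to them. In the variables
$(a,\dot a,\Omega f,\dot f)$ the terms $A_zf$ are $O(1/w)$. Without them the
system is block triangular, its diagonal blocks are Eq.~(\ref{hill}) and a
rotation, and its propagator over one period is bounded uniformly in $w$.
So the moduli of the multipliers tend to those of Eq.~(\ref{hill}) and to
$1$. In particular each instability of Eq.~(\ref{hill}) is present in all
sufficiently elongated traps. For a strictly 1D chain Eq.~(\ref{hill}) is
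exact, with $\lambda=j(j+1)/2$.

Let $\lambda_l^-(\kappa)<\lambda<\lambda_l^+(\kappa)$ be the $l$-th
instability zone of Eq.~(\ref{hill}); related families of zones are studied
in \cite{tongues}. At $\kappa=0$ both edges equal $l^2$. At $\kappa=1/2$ one
has $\cos\theta=\cn^2t$, a known solvable case \cite{yoshida}: the trace of
the monodromy matrix is $2\sqrt2\cos(\frac\pi4\sqrt{1+8\lambda})$, so that
\begin{equation}
\lambda_l^\pm(1/2)=l(2l\pm1).\label{ends}
\end{equation}
The edge $\lambda_1^-=1$, with solution $\cn\,t$, is the dipole mode. We now
show that all the other edges increase strictly with $\kappa$.

Set $a=b\cn\,t$ and $\xi=\int_0^tdt/\cn^2t$. Equation (\ref{hill}) on
$0<t<K$ becomes
\begin{equation}
b_{\xi\xi}+(\lambda-1)Wb=0,\qquad W=\cos\theta\cn^4t,\label{b}
\end{equation}
on $0<\xi<\infty$. Introduce the angle $\alpha$ by $\sn\,t=\sin\alpha$, so that
$d\alpha=\dn\,t\;dt$. At fixed $\xi$ one has
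$\partial_\kappa\alpha=-\frac12J\dn\cn^2$, where
\begin{equation}
J=\int_0^\alpha\frac{\tan^2\alpha\,d\alpha}{\dn^3}
\le\frac{\tan\alpha-\alpha}{\dn^3}\le\frac{\sn\,(1-\cn)}{\cn\dn^3}.
\end{equation}
Differentiating $W$ at fixed $\xi$ gives
\begin{equation}
\partial_\kappa\ln W=\frac{2\sn}{\cos\theta}
\left[J\dn\cn\,(\cos\theta+\kappa\cn^2)-\sn\right].
\end{equation}
Since $\cos\theta\le\dn^2$ and $\kappa\le\dn^2$, the bracket is at most
$\sn\,[(1-\cn)(1+\cn^2)-1]<0$. Hence $\partial_\kappa W<0$. The conditions at
$t=0$ become $b=0$ or $b_\xi=0$. The condition $a(K)=0$ means that $b$ tends
to a constant. The condition $\dot a(K)=0$ means that
$b=c\,(\xi+\beta)+O(1/\xi)$, because an integration by parts gives
$\xi+\beta=1/(k'\cn)+O(\cn)$ with
$\beta=\kappa\int_0^{\pi/2}\sin^2\alpha\,d\alpha/\dn^3$. Clearly
$d\beta/d\kappa>0$. We differentiate Eq.~(\ref{b}) with respect to $\kappa$
along an edge, multiply by $b$ and integrate. The result is
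\begin{equation}
\frac{d\lambda}{d\kappa}\int Wb^2d\xi=c^2\frac{d\beta}{d\kappa}
-(\lambda-1)\int b^2\partial_\kappa W\,d\xi ,
\end{equation}
with $c=0$ when $a(K)=0$. The right side is positive for $\lambda\ge1$,
except on the dipole edge, which proves the claim.

The zones do not close for $\kappa>0$. Indeed Eq.~(\ref{hill}) is a Lam\'e
equation of index $L$, with $L(L+1)=2\lambda$, and by Ince's theorem the
$l$-th zone can close only if $L$ is an integer smaller than $l$
\cite{mw,ince}. Here $\lambda\ge l^2$ implies $L\ge l$. Together with
Eq.~(\ref{ends}) this gives a complete classification. In the range
$0<\theta_0<\pi/2$ a mode with $\lambda>1$ has exactly one interval of
unstable amplitudes for each positive integer $l$ such that
\begin{equation}
l^2<\lambda<l(2l+1),\label{count}
\end{equation}
and no other. The interval extends up to $\pi/2$ if and only if
$\lambda\ge l(2l-1)$.

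The lowest windows can be located accurately. For $1<\lambda<3$ take
$\psi=\sn\,t\dn^\rho t$ with $\rho=(\lambda-1)/2$. Direct differentiation gives
\begin{equation}
\frac{\ddot\psi}{\psi}+\lambda\cos\theta=2\rho-(3\rho+1)\kappa
-\rho(1-\rho)\frac{\kappa^2\sn^2\!\cn^2}{\dn^2}.\label{trial}
\end{equation}
At the threshold $\kappa_c$, Eq.~(\ref{hill}) has a positive DN solution,
which is orthogonal to $\ddot\psi+\lambda\psi\cos\theta$. The right side of
Eq.~(\ref{trial}) must then change sign. The maximum of
$\kappa\sn\cn/\dn$ is $1-k'$, so
\begin{equation}
0<2\rho-(3\rho+1)\kappa_c<\rho(1-\rho)(1-k_c')^2 .\label{brk}
\end{equation}
For the quadrupole mode ($j=2$, $\lambda=5/2$) this yields
$0.4574<\kappa_c<6/13$. The mode is unstable above an amplitude between
$85.1^\circ$ and $85.6^\circ$, and at $\theta_0=\pi/2$ it is amplified by a
factor $4.2$ in each period of the pendulum. The mode $j=3$
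($\lambda=9/2$) has a single window, with $l=2$. For the DD function
$\psi=\sn\cn\dn^{1/2}$ the right side of Eq.~(\ref{trial}) is replaced by
$\frac12-\frac52\kappa-\frac14\kappa^2\sn^2\!\cn^2/\dn^2$. The same argument
places an edge of this window between $52.9^\circ$ and $53.2^\circ$. In the
1D chain the mode $j=2$ has no window. For $j=3$ ($\lambda=6$) the function
$a=\dn\,[1-(3-\kappa/2)\sn^2]$ is a solution when $3\kappa^2-12\kappa+4=0$.
This mode is thus unstable exactly for $2-\sqrt{8/3}<\kappa<1/2$, that is
above $74.6^\circ$.

It remains to treat an axisymmetric trap with an arbitrary $w>0$. We will
prove that every closed interval $I$ in $0<\kappa<1/2$ contains unstable
points. Let $\zeta=x+iy$ and consider the two modes with leading terms
$f_1=z^2\zeta^\ell$ and $f_2=|\zeta|^2\zeta^\ell$. Equation (\ref{top}) gives
$A_\perp f_1=\ell f_1$, $A_\perp f_2=2(\ell+1)f_1+(3\ell+4)f_2$,
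$A_zf_1=3f_1+f_2$ and $A_zf_2=0$. In the orthonormal eigenbasis of $A_\perp$
the two amplitudes obey
\begin{equation}
\ddot{\bf a}+(B+C\cos\theta)\,{\bf a}=0,\label{two}
\end{equation}
where $B={\rm diag}(\sigma_1^2,\sigma_2^2)$, $\sigma_1^2=w^2\ell$,
$\sigma_2^2=w^2(3\ell+4)$ and $C=3{\bf e}{\bf e}^T$. The unit vector ${\bf e}$
has $3e_1^2=(2\ell+5)/(\ell+2)$. We take $\ell$ large, so that
${\bf e}\to(\sqrt2,1)/\sqrt3$. All the estimates below are uniform on $I$.

Let $X$ and $Y$ be the matrix solutions with $X=\dot Y=1$ and $\dot X=Y=0$ at
$t=0$. Let $\Phi$ be the propagator from $0$ to $K$, and let $R$ reverse the
velocities. Since $\cos\theta$ is even about $K$, the monodromy matrix is
$M=R\Phi^{-1}R\Phi$. Hence
\begin{equation}
\det(M+1)=\det(R\Phi+\Phi R)=16\det X(K)\det\dot Y(K).\label{det}
\end{equation}
If this is negative, $M$ has a real eigenvalue below $-1$. Treating $C$ as a
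perturbation, both $X$ and $\dot Y$ equal
${\rm diag}(\cos\sigma_1t,\cos\sigma_2t)+O(1/\sigma_1)$. As $\kappa$ runs over
$I$, the phase $\sigma_1K$ crosses many zeros of the cosine. Between two
consecutive crossings $\sigma_2K$ advances by nearly $\sqrt3\pi$. At one of
the two, $\sigma_2K$ is therefore at a distance larger than $0.4$ from the
zeros of the cosine. On the subinterval where $\sigma_1K$ is within $0.1$ of
that crossing, $\cos\sigma_2K$ stays away from zero, and the analytic
function $\det X(K)$ changes sign at some point $\kappa_*$. By
Eq.~(\ref{det}) there are unstable points next to $\kappa_*$, unless
$\det\dot Y(K)$ also vanishes at $\kappa_*$. We now exclude this possibility.

If both determinants vanished, there would be an even and an odd solution,
both changing sign after a time $2K$. They would have the form
\begin{equation}
{\bf a}_{\rm e}\simeq(1,0)\cos\sigma_1t,\qquad
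{\bf a}_{\rm o}\simeq(1,0)\sin\sigma_1t,\label{pol}
\end{equation}
with errors $O(1/\sigma_1)$, and errors $O(1)$ in the time derivatives.
Following Ince's method for the scalar equation \cite{ince}, we use the
variable $\alpha$, in which
$\partial_t^2=\dn^2\partial_\alpha^2-\kappa\sn\cn\,\partial_\alpha$. We
expand ${\bf a}_{\rm o}=\sum{\bf v}_\nu\sin\nu\alpha$ and
${\bf a}_{\rm e}/\dn=\sum\tilde{\bf v}_\nu\cos\nu\alpha$, with
$\nu=1,3,5,\dots$. The second function solves the adjoint equation. Both
sequences obey
\begin{align}
D_\nu{\bf v}_\nu&=\tfrac\kappa4(N_\nu^+-2C){\bf v}_{\nu+2}
+\tfrac\kappa4(N_\nu^--2C){\bf v}_{\nu-2},\label{rec}\\
D_\nu&=B+(1-\kappa)C-(1-\kappa/2)\nu^2 .\nonumber
\end{align}
For the first, $N_\nu^\pm=(\nu\pm1)(\nu\pm2)$ and ${\bf v}_{-1}=-{\bf v}_1$.
For the second, $N_\nu^\pm=\nu(\nu\pm1)$ and
$\tilde{\bf v}_{-1}=\tilde{\bf v}_1$. Multiply each recurrence by the other
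sequence, subtract and sum over $\nu\ge1$. Only the terms containing the
index $-1$ survive, and they give $\tilde{\bf v}_1\cdot C{\bf v}_1=0$. So
either ${\bf e}\cdot{\bf v}_1=0$ or ${\bf e}\cdot\tilde{\bf v}_1=0$.

In the first case Eq.~(\ref{rec}) at $\nu=1$ reads
$D_1{\bf v}_1=\frac\kappa4(6-2C){\bf v}_3$. Its projection on ${\bf e}$ gives
${\bf e}\cdot B{\bf v}_1=0$. Since ${\bf e}$ is not an eigenvector of $B$, we
get ${\bf v}_1=0$ and then ${\bf v}_3\propto{\bf e}$. In the second case,
dropping the tilde, ${\bf v}_1\propto(-1,\sqrt2)$ to leading order. Then
${\bf v}_3\propto(1-\frac32{\bf e}{\bf e}^T)B{\bf v}_1\propto(-3,2\sqrt2)$, and
${\bf v}_3$ is larger than ${\bf v}_1$ by a factor of order $\ell$. In both
cases ${\bf v}_3\ne0$, since otherwise the whole sequence would vanish.

For $\nu\ge3$ write Eq.~(\ref{rec}) as
$\frac\kappa4(N_\nu^+-2C){\bf v}_{\nu+2}={\bf h}_\nu$. The inverse of
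$N_\nu^+-2C$ is $(1+\eta\,{\bf e}{\bf e}^T)/N_\nu^+$, with
$\eta=6/(N_\nu^+-6)\le1$. In the limit of large $\ell$, the matrix
$1+\eta\,{\bf e}{\bf e}^T$ maps $(\tau,1)$ into $(\tau+\sqrt2q,1+q)$, where
$q=\eta(1+\sqrt2\tau)/3$. If $|\tau|\le2/3$, then $0<q<0.65$, and the second
component exceeds both $1$ and the modulus of the first. The starting
vectors ${\bf h}_3\propto(\sqrt2,3)$ and ${\bf h}_3\propto(-1,2\sqrt2)$ of the
two cases satisfy this condition. Consequently
\begin{equation}
|v_\nu^{(2)}|\ge|v_\nu^{(1)}|,\ |v_{\nu-2}^{(1)}|,\ |v_{\nu-2}^{(2)}|
\label{cone}
\end{equation}
holds at $\nu=5$, and ${\bf v}_1$, ${\bf v}_3$ are negligible compared with
${\bf v}_5$. Property (\ref{cone}) propagates as long as
$u_\nu\equiv(1-\kappa/2)\nu^2/\sigma_1^2\le3/2$. Indeed
$D_\nu=\sigma_1^2\,{\rm diag}(1-u_\nu,3-u_\nu)+O(1)$. With
$G=\sigma_1^2(3-u_\nu)$ we have $\sigma_1^2|1-u_\nu|\le G/3$ and
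$\kappa N_\nu^\pm/4\le[\frac16+o(1)]G$. Then (\ref{cone}) implies
\begin{align}
|h_\nu^{(2)}|&\ge[\tfrac56-o(1)]\,G|v_\nu^{(2)}|,\nonumber\\
|h_\nu^{(1)}|&\le[\tfrac12+o(1)]\,G|v_\nu^{(2)}|.
\end{align}
So $|\tau|<2/3$ again, and $|v_{\nu+2}^{(2)}|\ge[5-o(1)]|v_\nu^{(2)}|$, which
completes the induction.

The harmonics with $u_\nu\le3/2$ thus carry a weight $\sum|{\bf v}_\nu|^2$
of at most $3\sum|v_\nu^{(2)}|^2$. By Eq.~(\ref{pol}) this is a vanishing
fraction of the total. On the other hand, Eq.~(\ref{pol}), the bound
$d\alpha/dt\ge k'$ and Parseval's identity show that the mean of $\nu^2$ with
these weights is at most $[1+o(1)]\sigma_1^2/(1-\kappa)$. The mean of $u_\nu$
is then at most $(1-\kappa/2)/(1-\kappa)+o(1)$, which stays strictly below
$3/2$ on $I$. A finite fraction of the weight must therefore have
$u_\nu\le3/2$, a contradiction. Since the multipliers depend continuously on
$\kappa$, we conclude that in every axisymmetric trap the unstable
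amplitudes form an open and dense subset of $0<\theta_0<\pi/2$.

These results are exact statements on the linear stability of
Eqs.~(\ref{hd1}) and (\ref{hd2}). They neglect, as \cite{kps} does, the
quantum pressure and the density dependence of $m^*$, and they do not
describe the saturation of the growth. Modes of very high order lie outside
the Thomas-Fermi regime of any given sample, so the observable effects are
those of the low modes. These need a seed and several periods to develop,
unlike the sudden arrest seen in \cite{arrest}, whose trap ($w>10$) is of
the elongated type. A flat trap offers a cleaner test. For $^{87}$Rb with
$d=0.4\,\mu$m, $\omega_z/2\pi=60$~Hz, $\omega_x/2\pi=5$~Hz and $m^*=9m$,
Eq.~(\ref{thr}) gives a critical displacement of $0.8\,\mu$m, against
$2.3\,\mu$m from the $\pi/2$ criterion. At $\theta_0=60^\circ$
($\Delta z=1.6\,\mu$m), Eq.~(\ref{rate}) predicts that a small tilt of the
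cloud grows at the rate $7\,{\rm s}^{-1}$.

The same method applies to a square lattice in the $x$-$y$ plane. The
center of mass now consists of two pendula, and in ordinary time units
\begin{equation}
\ddot\phi+\Big[\frac{m}{m^*}\sum_{i=x,y}\omega_i^2\cos\theta_i(t)\,A_i
+\omega_z^2A_z\Big]\phi=0 .
\end{equation}
For a displacement along $x$ this has the form (\ref{lin}). The mode $xy$ is
then unstable if and only if $\sin(\theta_0/2)>\omega_y/\omega_x$, whatever
the value of $m^*$. For $\omega_x=\omega_y$ and a displacement along the
diagonal one has $\theta_x=\theta_y$. The surface modes $(x+iy)^\ell$ then
obey Eq.~(\ref{hill}) with $\lambda=\ell$, exactly and for any $\omega_z$,
and their windows are given by Eq.~(\ref{count}). In particular
Eq.~(\ref{brk}) shows that the quadrupole mode in the plane of the lattice
becomes unstable at an amplitude between $77.8^\circ$ and $78.5^\circ$.

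\begin{thebibliography}{99}

\bibitem{florence} F.S.~Cataliotti {\it et al.}, Science {\bf 293}, 843
(2001).

\bibitem{kps} M.~Kr\"amer, L.~Pitaevskii, and S.~Stringari, Phys. Rev. Lett.
{\bf 88}, 180404 (2002).

\bibitem{ss96} S.~Stringari, Phys. Rev. Lett. {\bf 77}, 2360 (1996).

\bibitem{fort} C.~Fort {\it et al.}, Phys. Rev. Lett. {\bf 90}, 140405
(2003).

\bibitem{menotti} M.~Kr\"amer, C.~Menotti, L.~Pitaevskii, and S.~Stringari,
Eur. Phys. J. D {\bf 27}, 247 (2003); M.~Machholm, C.J.~Pethick, and
H.~Smith, Phys. Rev. A {\bf 67}, 053613 (2003).

\bibitem{later} G.~Watanabe {\it et al.}, Phys. Rev. A {\bf 78}, 063619
(2008); Y.~Zhang, arXiv:2401.14004.

\bibitem{fraction} G.~Chauveau {\it et al.}, Phys. Rev. Lett. {\bf 130},
226003 (2023); J.~Tao, M.~Zhao, and I.B.~Spielman, Phys. Rev. Lett.
{\bf 131}, 163401 (2023).

\bibitem{wu} B.~Wu and Q.~Niu, Phys. Rev. A {\bf 64}, 061603(R) (2001).

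\bibitem{smerzi} A.~Smerzi, A.~Trombettoni, P.G.~Kevrekidis, and
A.R.~Bishop, Phys. Rev. Lett. {\bf 89}, 170402 (2002).

\bibitem{arrest} F.S.~Cataliotti {\it et al.}, New J. Phys. {\bf 5}, 71
(2003); F.~Nesi and M.~Modugno, J. Phys. B {\bf 37}, S101 (2004).

\bibitem{brand} J.~Brand and A.R.~Kolovsky, Eur. Phys. J. D {\bf 41}, 331
(2007).

\bibitem{driven} C.~Tozzo, M.~Kr\"amer, and F.~Dalfovo, Phys. Rev. A
{\bf 72}, 023613 (2005); S.~Lellouch and N.~Goldman, arXiv:1711.08832.

\bibitem{bouchoule} I.~Bouchoule, Eur. Phys. J. D {\bf 35}, 147 (2005).

\bibitem{scissors} D.~Gu\'ery-Odelin and S.~Stringari, Phys. Rev. Lett.
{\bf 83}, 4452 (1999).

\bibitem{sg} P.B.~Greene, L.~Kofman, and A.A.~Starobinsky, Nucl. Phys. B
{\bf 543}, 423 (1999).

\bibitem{ww} E.T.~Whittaker and G.N.~Watson, {\it A Course of Modern
Analysis}, 4th ed. (Cambridge University Press, 1927), Chap.~23.

\bibitem{mw} W.~Magnus and S.~Winkler, {\it Hill's Equation} (Wiley, New
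York, 1966), Chaps.~1, 2 and 7.

\bibitem{mo} V.A.~Marchenko and I.V.~Ostrovskii, Math. USSR Sb. {\bf 26},
493 (1975).

\bibitem{tongues} C.~Gasparetto and F.~Gazzola, arXiv:1703.06362;
C.~Marchionna and S.~Panizzi, arXiv:1905.13632.

\bibitem{yoshida} H.~Yoshida, Celest. Mech. {\bf 32}, 73 (1984). See also
P.B.~Greene, L.~Kofman, A.~Linde, and A.A.~Starobinsky, Phys. Rev. D
{\bf 56}, 6175 (1997).

\bibitem{ince} E.L.~Ince, Proc. R. Soc. Edinburgh {\bf 60}, 47 (1940);
{\bf 60}, 83 (1940).

\end{thebibliography}
\end{document}
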